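\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=26mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{introcorollary}{Corollary}
\renewcommand{\theintrocorollary}{\Alph{introcorollary}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathbb F}
\newcommand{\cont}{\mathfrak c}
\newcommand{\pp}{\mathfrak p}
\newcommand{\VV}{\mathfrak V}
\newcommand{\bb}{\mathbf b}
\newcommand{\ee}{\mathbf e}
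\newcommand{\eps}{\varepsilon}
\newcommand{\FU}{\mathrm{FU}}

\begin{document}

\title[The Prodanov--Stoyanov theorem beyond Abelian groups]{The Prodanov--Stoyanov Theorem Beyond Abelian Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The structure theory of minimal and locally minimal Abelian groups rests on the theorem of Prodanov and Stoyanov that minimal Abelian groups are precompact. We study how far this theorem extends to balanced (SIN) groups. We prove it for every metrizable balanced group with a dense nilpotent-by-polycyclic subgroup, and we show that it holds for all metrizable balanced groups of a solvable variety precisely when the variety is nilpotent.

Without metrizability, the precompactness of minimal balanced nilpotent groups is independent of ZFC. It follows from Martin's Axiom, whereas a certain locally compact non-compact balanced group of class $2$ is minimal as soon as Lebesgue measure extends to every countable family of sets. The positive results are based on a ZFC theorem of independent interest: every minimal topological module over a countable right Noetherian ring is precompact. For the ring of integers this gives a short proof of the Prodanov--Stoyanov theorem itself.
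\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Notation and terminology}
We write $\N=\{0,1,\dots\}$, $\T$ for the circle group, $\Z(n)$ for the cyclic group of order $n$ and $\F_p$ for the field with $p$ elements. The identity of a group is $e$, and $[x,y]=xyx^{-1}y^{-1}$, ${}^gx=gxg^{-1}$. For brevity, a group is called \emph{nilpotent-by-polycyclic} if it has a nilpotent normal subgroup with \emph{virtually} polycyclic quotient.

Topological groups are Hausdorff unless the contrary is stated. ``Neighbourhood'' means neighbourhood of the identity, and $\chi(G)$ is the least size of a base of neighbourhoods. A subset $X$ of a group is \emph{$U$-bounded} if $X\subseteq EU$ for a finite set $E$, and $G$ is \emph{precompact} if it is $U$-bounded for every neighbourhood $U$. The group $G$ is \emph{balanced} if it has a base of conjugation-invariant neighbourhoods. Abelian groups and precompact groups are balanced.

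A topological group is \emph{minimal} if it has no strictly coarser Hausdorff group topology. It is \emph{locally minimal} if it has a neighbourhood $V$ which is not a neighbourhood in any strictly coarser Hausdorff group topology. Rings are unital and discrete. A \emph{module topology} on a left $R$-module is a group topology in which each $r\in R$ acts continuously. A topological module is \emph{minimal} if it has no strictly coarser Hausdorff module topology.

We put $\cont=2^\omega$. The cardinal $\pp$ is the least size of a family of subsets of $\N$ whose finite intersections are infinite, but such that no infinite set is almost contained in all its members. One has $\omega_1\le\pp\le\cont$, and $\pp=\cont$ follows from the Continuum Hypothesis, as well as from Martin's Axiom.

\subsection{Historical background on precompactness of minimal groups}\hfill

In 1984 Prodanov and Stoyanov obtained the central result of the theory of minimal groups (see \cite{DPS,DM} for accounts of that theory).

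\begin{theorem}[\cite{PS}]\label{PS}
Every minimal Abelian group is precompact.
\end{theorem}

It reduces the study of minimal Abelian groups to that of dense essential subgroups of compact groups. It also underlies the results of Dikranjan and Tkachenko \cite{DT} on connected components, and the theorem of Dikranjan, He and Peng \cite[Corollary 3.9]{DHP} that a complete locally minimal Abelian group has a compact $G_\delta$-subgroup. Banakh \cite{Ban1} strengthened Theorem \ref{PS} within the Abelian setting: an Abelian group which is complete in every coarser Hausdorff group topology is compact.

Outside that setting there are two classical obstacles. First, Megrelishvili's generalized Heisenberg groups \cite{Meg} are minimal and nilpotent of class $2$, without being precompact. They are used in \cite[\S6]{DHP} to show that the Abelian structure theory breaks down. These groups are not balanced, so they violate an obvious necessary condition for precompactness. Second, there are infinite discrete minimal groups \cite{Ols}. These are balanced, so some algebraic restraint is indispensable as well. One is thus led to ask:
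\begin{center}
\emph{is every minimal balanced nilpotent (or solvable) group precompact?}
\end{center}

The closest positive results known to us assume either a property of all quotients, or the existence of many homomorphisms into compact groups. Dikranjan and Uspenskij \cite{DU} proved that a nilpotent group is compact if all its continuous homomorphic images are complete. Banakh \cite{Ban2} extended this to balanced solvable groups having a finite normal series with maximally almost periodic Abelian factors. He also proved that an $\omega$-balanced, maximally almost periodic hypercentral group is compact if it is complete in every coarser Hausdorff group topology. These theorems do not reach minimal groups in general, because minimality does not pass to quotients, not even to the quotient by a compact centre.

\subsection{Main results}\hfill

We answer the above question. The positive part of the answer goes well beyond nilpotent groups.

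\begin{introtheorem}\label{A}
Let $G$ be a balanced group with a dense nilpotent-by-polycyclic subgroup. Assume that $\chi(G)\le\pp$ (e.g., that $G$ is metrizable), or that $\pp=\cont$.
\begin{itemize}
\item[(a)] If $G$ is minimal, then $G$ is precompact.
\item[(b)] If $G$ is locally minimal, then $G$ has a closed normal precompact $G_\delta$-subgroup (which is compact if $G$ is complete).
\end{itemize}
\end{introtheorem}

Item (b) is a non-Abelian counterpart of \cite[Corollary 3.9]{DHP}. Item (a) has the following consequences in ZFC.

\begin{introcorollary}\label{CorA}
{\rm(a)} A metrizable minimal nilpotent group is precompact if and only if it is balanced.

{\rm(b)} Every minimal balanced topology on a countable nilpotent group, a virtually polycyclic group, a finitely generated metabelian group or a finitely generated solvable linear group is precompact.
\end{introcorollary}

Theorem \ref{PS} needs no set-theoretic hypothesis. Nevertheless, the one in Theorem \ref{A} cannot be dropped, even for locally compact groups of class $2$. Consider the following measure extension principle.
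\begin{itemize}
\item[(ME)] For every countable family of subsets of $[0,1]$, Lebesgue measure extends to a countably additive measure whose domain contains that family.
\end{itemize}
Carlson \cite{Car} proved that if ZFC is consistent, then so is ZFC + (ME). No large cardinals are needed.

\begin{introtheorem}\label{B}
There is an explicitly defined locally compact, non-compact, balanced group $H$, nilpotent of class $2$ and of exponent $4$, such that under {\rm(ME)} all powers of $H$ are minimal. Each of the following statements is independent of {\rm ZFC}:
\begin{itemize}
\item[(a)] every minimal balanced nilpotent group is precompact;
\item[(b)] every complete, locally minimal, balanced nilpotent group has a compact $G_\delta$-subgroup;
\item[(c)] the group $H$ is not minimal.
\end{itemize}
\end{introtheorem}

For solvable groups the answer is negative in ZFC, and at the level of varieties we find the exact boundary.

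\begin{introtheorem}\label{C}
For a variety $\VV$ of solvable groups the following are equivalent:
\begin{itemize}
\item[(a)] $\VV$ consists of nilpotent groups;
\item[(b)] every metrizable minimal balanced group in $\VV$ is precompact;
\item[(c)] every Polish minimal balanced group in $\VV$ is compact.
\end{itemize}
\end{introtheorem}

Theorem \ref{A} is built on an equivariant form of Theorem \ref{PS}, valid in ZFC for modules of any character.

\begin{introtheorem}\label{D}
Every minimal topological left module over a countable right Noetherian ring is precompact.
\end{introtheorem}

For the ring $\Z$ this is Theorem \ref{PS}. For polynomial rings it says that the topology of a non-precompact Abelian group can be strictly weakened, within Hausdorff group topologies, so that finitely many given commuting continuous endomorphisms remain continuous. The Noetherian hypothesis cannot be omitted (Example \ref{Boolean}).

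Two tools are borrowed from the Abelian theory. One is F\o lner's theorem \cite{Fol}, which is used in the proofs of Theorem \ref{PS} in \cite{DPS,Ban1}. The other is the weakening of a topology by making a sparse sequence converge (cf.\ \cite{ZP,Ban1}). The main new device is the notion of an \emph{isolated right ideal}, through which the ascending chain condition replaces the arithmetic of $\Z$.

Section \ref{S2} contains two lemmas on invariant means. In \S\ref{S3} we introduce isolated ideals and prove Theorem \ref{D}. In \S\ref{S4} we lift that construction through a precompact normal subgroup and obtain Theorem \ref{A}. Theorems \ref{B} and \ref{C} are proved in \S\ref{S5} and \S\ref{S6}, and \S\ref{S7} collects some open questions.

\section{Preliminaries}\label{S2}

A \emph{pseudonorm} on a group $G$ is a function $\nu\colon G\to[0,\infty)$ with $\nu(e)=0$, $\nu(x^{-1})=\nu(x)$ and $\nu(xy)\le\nu(x)+\nu(y)$. It is \emph{invariant} if it is constant on conjugacy classes, and \emph{totally bounded} if $G$ is $\{\nu<\eps\}$-bounded for every $\eps>0$. Every neighbourhood in a balanced group contains the set $\{\nu<1\}$ for some continuous invariant pseudonorm $\nu$.

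Recall that every solvable group, regarded as a discrete group, has a left invariant mean.

\begin{lemma}\label{cover}
If an Abelian group $M$ is the union of finitely many sets, then $M$ is $(X-X)$-bounded for one of these sets $X$.
\end{lemma}

\begin{proof}
Take a set $X$ of positive mean. A maximal disjoint family of translates $x_j+X$ is finite. For $x\in M$ the set $x+X$ meets some $x_j+X$, so $x\in x_j+X-X$.
\end{proof}

The next lemma is a form of the Bogolyubov--F\o lner theorem \cite{Fol}. We include a proof of the version we need.

\begin{lemma}\label{Folner}
Let $\nu$ be an invariant pseudonorm on a group $G$, and let $S$ be a solvable $\{\nu<1/2\}$-bounded subgroup of $G$. Then $S$ has an invariant totally bounded pseudonorm $d\le\nu$ such that $d(x)<1$ implies $\nu(x)<5$.
\end{lemma}

\begin{proof}
Let $m$ be a left invariant mean on $S$ and put $X=\{x\in S:\nu(x)<1\}$. Finitely many left translates of $X$ cover $S$, so $m(X)>0$. Let $\mathcal H$ be the real Hilbert space obtained from $\ell^\infty(S)$ and the form $\langle f,f'\rangle=m(ff')$. The group $S$ acts on it isometrically by left translations. Let $\xi=1_X$, and define an operator $T$ on $\mathcal H$ by
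\[
\langle T\eta,\zeta\rangle=m\big(g\mapsto\langle\eta,g\xi\rangle\langle g\xi,\zeta\rangle\big).
\]
It is positive and commutes with $S$. By Bessel's inequality its trace is at most $\|\xi\|^2\le1$, so it is compact.

We claim that $c=\langle T\xi,\xi\rangle$ is positive. Otherwise $T\xi=0$, so $T$ vanishes on the span of $S\xi$. By definition it also vanishes on the orthogonal complement of this span, so $T=0$. But $\langle T1,1\rangle=m(X)^2>0$.

Put $d_0(h)=\|hT-T\|/c$. This is an invariant pseudonorm on $S$. It is totally bounded, because $T$ is a norm limit of operators $TP$, where $P$ is a finite rank spectral projection of $T$ and hence commutes with $S$. If $d_0(h)<1$, then $\langle Th\xi,\xi\rangle\ne0$. So some translate $gX$ meets both $X$ and $hX$, and $\nu(h)<4$. Finally, let
\[
d(x)=\inf\{d_0(y)+\nu(z): y,z\in S,\ x=yz\}.
\]
As $d_0$ and $\nu$ are invariant, $d$ is an invariant pseudonorm. It is dominated by both of them, and $d(x)<1$ gives $\nu(x)<4+1$.
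\end{proof}

\section{Minimal modules over Noetherian rings}\label{S3}

In this section $R$ is a countable right Noetherian ring and $M$ is a left $R$-module with a module topology. In \S\ref{S31} this topology need not be Hausdorff.

\subsection{Isolated right ideals}\label{S31}\hfill

For a right ideal $I$, let $IM$ be the additive subgroup generated by $\{rx:r\in I,\ x\in M\}$. It need not be a submodule.

\begin{definition}
A right ideal $I$ of $R$ is \emph{isolated} if $M$ has a neighbourhood $V$ such that for no $r\in R\setminus I$ is the subgroup $rM$ $(V+IM)$-bounded.
\end{definition}

\begin{lemma}\label{isol}
For every neighbourhood $U$ in $M$ there is an isolated right ideal $I$ such that $IM$ is $U$-bounded.
\end{lemma}

\begin{proof}
Choose neighbourhoods $U_1,U_2,\dots$ with $U_1+\dots+U_k\subseteq U$ for all $k$. Start with $I_0=\{0\}$, and suppose that $I_kM$ is $(U_1+\dots+U_k)$-bounded. If $I_k$ is not isolated, then $rM$ is $(U_{k+1}+I_kM)$-bounded for some $r\notin I_k$. Put $I_{k+1}=I_k+rR$. Since $I_kM$ is a subgroup, $I_{k+1}M=I_kM+rM$ is also $(U_{k+1}+I_kM)$-bounded. Hence it is $(U_1+\dots+U_{k+1})$-bounded. By the ascending chain condition the process stops, and it stops at an isolated ideal.
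\end{proof}

We need a size function on $R$. Enumerate $R=\{r_2,r_3,\dots\}$. Give a formal product $r_{i_1}\cdots r_{i_k}$ the cost $i_1\cdots i_k$, the empty product $1$ having cost $1$. Let $|r|\in\N$ be the least total cost of an expression of $r$ as a sum of such products taken with signs. Then $|r|=0$ only for $r=0$,
\[
|1|\le1,\qquad |-r|=|r|,\qquad |r+s|\le|r|+|s|,\qquad |rs|\le|r||s|,
\]
and each set $\{r:|r|\le n\}$ is finite.

Let $F$ be the free left $R$-module with basis $(\ee_n)_{n\in\N}$. For $f=\sum_nf(n)\ee_n$ put
\[
\|f\|=\sum_n2^{-n}|f(n)|.
\]
This is a pseudonorm with $\|rf\|\le|r|\,\|f\|$. For a right ideal $I$, let $F_I$ be the subgroup of those $f\in F$ whose coordinates all lie in $I$.

\begin{proposition}\label{generic}
If $M$ is not precompact, there is a module homomorphism $\varphi\colon F\to M$ with the following properties.
\begin{itemize}
\item[(a)] If $(f_i)$ is a net in $F$ such that $\|f_i\|\to0$ and $(\varphi(f_i))$ is Cauchy, then for every isolated $I$ one has $f_i\in F_I$ eventually.
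\item[(b)] There are $\eps_0>0$ and a neighbourhood $W$ in $M$ such that $\varphi(f)\notin W$ whenever $\|f\|<\eps_0$ and some coordinate of $f$ equals $1$.
\end{itemize}
\end{proposition}

\begin{proof}
The ring $R$ has only countably many right ideals. List the isolated ones as $I_0,I_1,\dots$, allowing repetitions. Let $V_k$ witness that $I_k$ is isolated, and take a neighbourhood $W_k$ with $W_k-W_k\subseteq V_k$. We choose $y_0,y_1,\ldots\in M$ recursively so that
\begin{equation}\label{avoid}
s_0y_0+\dots+s_ny_n\notin W_k+I_kM\quad\text{whenever } k\le n,\ \ |s_0|,\dots,|s_n|\le2^n,\ \ s_n\notin I_k.
\end{equation}
At step $n$ there are finitely many conditions. Each of them forbids a set $X$ of values of $y_n$ such that $s_n(X-X)\subseteq V_k+I_kM$. As $s_nM$ is not $(V_k+I_kM)$-bounded, $M$ is not $(X-X)$-bounded. By Lemma \ref{cover} the forbidden sets do not cover $M$, so $y_n$ can be chosen.

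Define $\varphi(\ee_n)=y_n$. Then
\begin{equation}\label{force}
\|f\|<2^{-k}\ \text{ and }\ \varphi(f)\in W_k\quad\text{imply}\quad f\in F_{I_k}.
\end{equation}
Indeed, suppose not, and let $n$ be the largest index with $f(n)\notin I_k$. Since $2^{-n}\le\|f\|<2^{-k}$, we have $n>k$, and $|f(j)|\le2^n$ for $j\le n$. Moreover $\sum_{j\le n}f(j)y_j\in\varphi(f)+I_kM$. This contradicts \eqref{avoid}.

(a) Let $I$ be isolated. By \eqref{force} there is $i_0$ such that $f_i-f_j\in F_I$ for all $i,j\ge i_0$. Fix $i\ge i_0$ and $n\in\N$, and choose $j\ge i_0$ with $\|f_j\|<2^{-n}$. Then $f_j(n)=0$, so $f_i(n)\in I$.

(b) As $M$ is not precompact, Lemma \ref{isol} provides an isolated ideal $I_k\ne R$. Take $\eps_0=2^{-k}$ and $W=W_k$.
\end{proof}

\subsection{Proof of Theorem \ref{D}}\hfill

The \emph{Bohr topology} of an abstract Abelian group is the precompact topology generated by all homomorphisms into $\T$. All endomorphisms and all totally bounded pseudonorms are continuous in it. Since $\T$ is divisible, it induces on each subgroup the Bohr topology of that subgroup.

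\begin{proof}[\bf Proof of Theorem \ref{D}]
Let $(M,\tau)$ be Hausdorff and not precompact, and take $\varphi$ from Proposition \ref{generic}. Equip $F$ with the supremum of the topology of $\|\cdot\|$ and the Bohr topology. This is a module topology. So the sets $U+\varphi(O)$, where $U$ and $O$ are neighbourhoods in $M$ and $F$ respectively, form a base of neighbourhoods of a module topology $\sigma\le\tau$ on $M$.

As the Bohr topology is precompact, every $O$ contains elements $\ee_m-\ee_n$ with $n<m$ and $n$ arbitrarily large. By Proposition \ref{generic}(b), $\varphi(O)\not\subseteq W$. Hence $\sigma\ne\tau$.

It remains to see that $\sigma$ is Hausdorff. Let $x$ belong to all sets $U+\varphi(O)$. Then there is a net $f_i\to0$ in $F$ such that $\varphi(f_i)\to x$ in $\tau$. Let $\nu$ be a $\tau$-continuous pseudonorm on $M$. Choose an isolated $I$ such that $IM$ is $\{\nu<1/2\}$-bounded, and let $d$ be the pseudonorm on $IM$ given by Lemma \ref{Folner}. By Proposition \ref{generic}(a), eventually $f_i\in F_I$. The pseudonorm $d\circ\varphi$ on $F_I$ is totally bounded, hence Bohr continuous. Thus $d(\varphi(f_i))\to0$, and so $\nu(x)\le5$. Since $\nu$ was arbitrary, $x=0$.
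\end{proof}

\section{Minimal balanced groups: proof of Theorem \ref{A}}\label{S4}

To argue by induction along a normal series, one has to weaken the topology on an Abelian factor $A/K$ while the topology on $K$ stays Hausdorff. The next proposition does this.

\begin{proposition}\label{layer}
Let $G$ be a balanced group, and assume that $\chi(G)\le\pp$ or $\pp=\cont$. Let $K\le A$ be solvable normal subgroups of $G$ such that $A/K$ is Abelian, $K$ is precompact and $A$ is not. Put $C=\{g\in G:[g,A]\subseteq K\}$. Suppose that $G$ has a finitely generated subgroup $\Gamma$ such that $\Gamma C$ is dense in $G$ and $\Gamma C/C$ is virtually polycyclic.

Then $G$ has a strictly coarser Hausdorff group topology in which $UA$ is a neighbourhood for every neighbourhood $U$ of the original topology.
\end{proposition}

We keep these hypotheses until the proposition is proved. Note that $C$ is a normal subgroup containing $A$.

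\subsection{Block sequences and words}\hfill

The ring $R=\Z[\Gamma C/C]$ is countable, and it is right Noetherian by Hall's theorem \cite{Hall}. Write $\bar g\in R$ for the image of $g\in\Gamma$. Let $M=A/K$, written additively and carrying the (possibly non-Hausdorff) quotient topology, and let $\pi\colon A\to M$ be the quotient map. The rule $\bar g\pi(a)=\pi({}^ga)$ makes $M$ an $R$-module with a module topology. Since $K$ is precompact, for every invariant neighbourhood $U$ in $G$ and every $X\subseteq M$,
\begin{equation}\label{lift}
\text{if $X$ is $\pi(U\cap A)$-bounded, then $\pi^{-1}(X)$ is $U^2$-bounded.}
\end{equation}
In particular $M$ is not precompact. Fix $\varphi$, $\eps_0$ and $W$ as in Proposition \ref{generic}, and choose $a_n\in A$ with $\pi(a_n)=\varphi(\ee_n)$.

Fix a finite symmetric generating set of $\Gamma$, and a number $L\ge2$ with $|\bar s|\le L$ for every generator $s$. If $g\in\Gamma$ has word length $k$, put $\ell(g)=L^k$. Then $\ell\ge1$, $\ell(e)=1$, $\ell(gh)\le\ell(g)\ell(h)$, $|\bar g|\le\ell(g)$, and the sets $\{\ell\le n\}$ are finite.

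A \emph{block} is a finite non-empty set $b\subseteq\N$. Put $\ee_b=\sum_{n\in b}\ee_n$ and $a_b=\prod_{n\in b}a_n$, with the factors in increasing order. A \emph{block sequence} is a sequence $\bb=(b_n)_{n\in\N}$ of blocks with $\max b_n<\min b_{n+1}$. Thus $\min b_n\ge n$ and $\|\ee_{b_n}\|\le2^{1-n}$. Let $\FU_k(\bb)$ be the set of blocks that are unions of terms $b_n$ with $n\ge k$. Write $\bb'\preceq\bb$ if all but finitely many terms of $\bb'$ lie in $\FU_0(\bb)$. In that case every $\FU_k(\bb)$ contains some $\FU_l(\bb')$, so $\preceq$ is transitive.

A \emph{$\bb$-word} is a formal product
\[
w=\prod_{j=1}^t\big({}^{g_j}a_{b_{n_j}}\big)^{\epsilon_j},\qquad t\ge0,\quad g_j\in\Gamma,\quad \epsilon_j=\pm1 .
\]
We also write $w$ for its value in $A$. The \emph{level} of its $j$-th factor is $n_j$, and its \emph{weight} is $\mathrm{wt}(w)=\sum_j2^{-n_j}\ell(g_j)$. The element $f_w=\sum_j\epsilon_j\bar g_j\ee_{b_{n_j}}$ of $F$ satisfies
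\begin{equation}\label{fw}
\varphi(f_w)=\pi(w),\qquad\|f_w\|\le2\,\mathrm{wt}(w).
\end{equation}
Let $O(\bb,\eps)$ be the set of values of $\bb$-words of weight less than $\eps$. It is symmetric and contains $e$. For $g\in\Gamma$ and $b\in\FU_k(\bb)$ we have
\begin{equation}\label{O}
O(\bb,\eps)^2\subseteq O(\bb,2\eps),\qquad{}^gO(\bb,\eps)\subseteq O(\bb,\ell(g)\eps),\qquad a_b\in O(\bb,2^{1-k}).
\end{equation}
Taking closures in $G$, put
\[
D(\bb)=\bigcap_{\eps>0}\overline{O(\bb,\eps)} .
\]

Finally, for a continuous invariant pseudonorm $\nu$ on $G$ and $c\in C$, let $\nu_c(a)=\nu([c,a])$ for $a\in A$. The identity $[c,a^{-1}a']=a^{-1}[c,a]^{-1}[c,a']a$ gives
\[
\nu_c(a^{-1}a')=\nu\big([c,a]^{-1}[c,a']\big).
\]
As all $[c,a]$ lie in the precompact group $K$, it follows that $\nu_c$ is a totally bounded pseudonorm on $A$. Moreover, $\nu_c({}^ga)=\nu_{g^{-1}cg}(a)$ for $g\in G$.

\begin{lemma}\label{step}
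For every block sequence $\bb$ and every continuous invariant pseudonorm $\nu$ on $G$, there is $\bb'\preceq\bb$ such that $\nu\le6$ on $D(\bb')$.
\end{lemma}

\begin{proof}
By Lemma \ref{isol} and \eqref{lift}, there is an isolated right ideal $I$ such that the subgroup $S=\pi^{-1}(IM)$ is $\{\nu<1/2\}$-bounded. Let $d$ be the pseudonorm on $S$ given by Lemma \ref{Folner}. We shall use the following consequence of the invariance of $\nu$: interchanging adjacent factors $x^{\pm1}$ and $y^{\pm1}$ moves a product by the $\nu$-distance $\nu([x,y])$.

\smallskip
1. [\textsl{Two limits}] By the Galvin--Glazer argument \cite[Lemma 5.11]{HS}, there is an idempotent ultrafilter $q$ on the set $A$ that contains $\{a_b:b\in\FU_k(\bb)\}$ for every $k$. Idempotence means that $X\in q$ if and only if $\{z:z^{-1}X\in q\}\in q$. All limits in this step are taken along $q$.

Let $c\in C$ and $\eps>0$. As $\nu_c$ is totally bounded, there is $X\in q$ with $\nu_c<\eps$ on $X^{-1}X$. Some $z\in X$ satisfies $z^{-1}X\in q$, so $\{\nu_c<\eps\}\in q$. Since $C$ is normal, we obtain
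\begin{equation}\label{lim1}
\lim_z\nu([c,{}^gz])=0\qquad(c\in C,\ g\in\Gamma).
\end{equation}

A \emph{monomial} is a formal product $u(z)=\prod_j({}^{g_j}z)^{\epsilon_j}$ with $g_j\in\Gamma$ and $\epsilon_j=\pm1$. Its \emph{size} is $\sum_j\ell(g_j)$, and its \emph{degree} is $\deg u=\sum_j\epsilon_j\bar g_j\in R$. Suppose that $\deg u\in I$. Then $u(A)\subseteq S$, and we claim that
\begin{equation}\label{lim2}
\lim_zd(u(z))=0 .
\end{equation}
Let $\iota$ be the canonical map of $S$ into the compact group obtained by completing the Hausdorff quotient of $(S,d)$, and let $\zeta=\lim_z\iota(u(z))$. One passes from $u(zz')$ to $u(z)u(z')$ by finitely many interchanges of a factor $({}^gz)^{\pm1}$ with a factor $({}^hz')^{\pm1}$. For fixed $z\in A$ we have ${}^gz\in C$. So by \eqref{lim1} the $\nu$-distance between $u(zz')$ and $u(z)u(z')$ tends to $0$ as $z'$ runs along $q$. As $d\le\nu$, idempotence gives
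\[
\zeta=\lim_z\lim_{z'}\iota(u(zz'))=\lim_z\iota(u(z))\,\zeta=\zeta^2 .
\]
Hence $\zeta$ is the identity, which is \eqref{lim2}.

\smallskip
2. [\textsl{Definition of $\bb'$}] We choose a block sequence $\bb'=(b'_n)$ with terms in $\FU_0(\bb)$ such that the elements $z_n=a_{b_n'}$ satisfy:
\begin{itemize}
\item[(i)] $\nu([{}^gz_m,{}^hz_n])\le8^{-n}$ whenever $m<n$ and $\ell(g),\ell(h)\le2^n$;
\item[(ii)] $d(u(z_n))<2^{-n-1}$ for every monomial $u$ of size at most $2^n$ with $\deg u\in I$.
\end{itemize}
At step $n$ these are finitely many conditions on $z_n$. By \eqref{lim1} and \eqref{lim2}, they hold on a member of $q$. So they can be met with $b_n'\in\FU_k(\bb)$, where $k$ exceeds all elements of the previous blocks.

\smallskip
3. [\textsl{Estimate for words}] Let $w$ be a $\bb'$-word with $\mathrm{wt}(w)<1$ and $f_w\in F_I$. We show that $\nu(w)<6$. For each $n$, the sum of $\ell(g_j)$ over the factors of level at most $n$ is less than $2^n$. In particular, there are fewer than $2^n$ such factors. Sort the factors by increasing level, preserving the order within each level and interchanging each pair at most once. At most $4^n$ of the interchanged pairs have $n$ as their higher level. By (i), the sorted word $w'$ is at $\nu$-distance at most $\sum_{n\ge1}4^n8^{-n}=1$ from $w$.

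We have $w'=u_0(z_0)u_1(z_1)\cdots u_N(z_N)$, where $u_n$ is a monomial of size less than $2^n$, and $f_w=\sum_n(\deg u_n)\ee_{b_n'}$. The blocks $b'_n$ are disjoint and $f_w\in F_I$, so $\deg u_n\in I$ for all $n$. Now (ii) gives $d(w')<1$. Therefore $\nu(w')<5$ and $\nu(w)<6$.

\smallskip
4. [\textsl{Conclusion}] Let $x\in D(\bb')$. There is a net of $\bb'$-words $w_i$ with $\mathrm{wt}(w_i)\to0$ and $w_i\to x$ in $G$. By \eqref{fw}, $\|f_{w_i}\|\to0$ and the net $(\varphi(f_{w_i}))$ is Cauchy in $M$. By Proposition \ref{generic}(a), eventually $f_{w_i}\in F_I$. So $\nu(x)\le6$ by step 3.
\end{proof}

\subsection{The coarser topology}\hfill

The cardinal hypothesis is used only in the first two paragraphs of the next proof. The tower built there is of the kind familiar from constructions of union ultrafilters (cf.\ \cite{BH}).

\begin{proof}[Proof of Proposition \ref{layer}]
Let $A_0$ be the countable group generated by the $\Gamma$-conjugates of the elements $a_n$. All sets $D(\bb)$ lie in $\overline{A_0}$. There is a family $(\nu_\alpha)_{\alpha<\pp}$ of continuous invariant pseudonorms on $G$, possibly with repetitions, such that every $x\in\overline{A_0}\setminus\{e\}$ satisfies $\nu_\alpha(x)>6$ for some $\alpha$. This is clear if $\chi(G)\le\pp$. If $\pp=\cont$, it holds because there are at most $\cont$ continuous real functions on the separable space $\overline{A_0}$.

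We construct block sequences $\bb_\beta$ for $\beta<\pp$ such that $\nu_\beta\le6$ on $D(\bb_\beta)$, and $\bb_\beta\preceq\bb_\alpha$ for $\alpha<\beta$. Lemma \ref{step} gives $\bb_0$. At a stage $\beta>0$, consider the sets $\FU_k(\bb_\alpha)$ with $\alpha<\beta$ and $k\in\N$. They are fewer than $\pp$ subsets of the countable set of blocks, and their finite intersections are infinite. So some infinite set $Y$ of blocks is almost contained in all of them. For each $k$ only finitely many $b\in Y$ have $\min b<k$, so $Y$ contains the terms of a block sequence $\bb$. Then $\bb\preceq\bb_\alpha$ for all $\alpha<\beta$, and Lemma \ref{step} applied to $\bb$ and $\nu_\beta$ gives $\bb_\beta$. By construction,
\begin{equation}\label{Haus}
\bigcap_{\alpha<\pp}D(\bb_\alpha)=\{e\}.
\end{equation}

Let $\mathcal O$ be the filter on $A$ generated by the sets $O(\bb_\alpha,\eps)$ and $\{\nu_c<\eps\}$. Here $\alpha<\pp$, $\eps>0$, $c\in C$, and $\nu$ is any continuous invariant pseudonorm on $G$. By \eqref{O} and the properties of $\nu_c$, for all $O\in\mathcal O$ and $\gamma\in\Gamma$ there is $O'\in\mathcal O$ with $O'O'^{-1}\subseteq O$ and ${}^\gamma O'\subseteq O$.

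We check that the sets $UO$, with $O\in\mathcal O$ and $U$ a symmetric invariant neighbourhood in $G$, form a base of neighbourhoods of a group topology $\sigma$. Invariant sets commute with all subsets of $G$, so the axiom on products and inverses holds. For the axiom on conjugation, fix $UO$ and $g\in G$. Take a symmetric invariant neighbourhood $U_1$ with $U_1^4\subseteq U$. By density of $\Gamma C$, write $g=v\gamma c$ with $v\in U_1$, $\gamma\in\Gamma$ and $c\in C$. Choose $O'\in\mathcal O$ such that ${}^\gamma O'\subseteq O$ and $[c,a]\in U_1$ for all $a\in O'$. For such $a$ we have ${}^ca\in U_1a$, so ${}^ga\in U_1^3\,{}^\gamma a$. Hence ${}^g(U_1O')\subseteq UO$.

The topology $\sigma$ is coarser than the given one, and each $UA$ is a $\sigma$-neighbourhood. By \eqref{Haus}, $\sigma$ is Hausdorff.

To see that $\sigma$ is strictly coarser, we show that no $O\in\mathcal O$ lies in the neighbourhood $\pi^{-1}(W)$ of $A$. We may assume that $O$ is the intersection of finitely many sets $O(\bb_\alpha,\eps)$, all with $\alpha\le\beta$, and finitely many sets $\{\nu_c<\eps\}$. Write $\bb_\beta=(b_n)$. By \eqref{O}, for large $n$ the element $a_{b_n}$ lies in all the corresponding sets $O(\bb_\alpha,\eps/2)$. The pseudonorms $\nu_c$ are totally bounded, so there are arbitrarily large $n<m$ with $a_{b_n}^{-1}a_{b_m}\in O$. If $2^{2-n}<\eps_0$, then
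\[
\pi(a_{b_n}^{-1}a_{b_m})=\varphi(\ee_{b_m}-\ee_{b_n})\notin W
\]
by Proposition \ref{generic}(b).
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{A}]
Let $G_0$ be a dense subgroup of $G$ with a nilpotent normal subgroup $N_0$ such that $G_0/N_0$ is virtually polycyclic. Write $G_0=\Gamma N_0$ with $\Gamma$ finitely generated. Take the upper central series of $N_0$, followed by the preimages of the terms of the derived series of a polycyclic normal subgroup of finite index in $G_0/N_0$. Passing to closures gives normal subgroups $\{e\}=P_0\le P_1\le\dots\le P_k$ of $G$ such that
\[
[P_{j+1},P_{j+1}]\subseteq P_j,\qquad[N_0,P_{j+1}]\subseteq P_j,\qquad[G:P_k]<\infty .
\]

Let $V$ witness the local minimality of $G$, and choose a neighbourhood $U$ with $U^2\subseteq V$. If $G$ is minimal, take $U=V=G$. We claim that every normal subgroup $N\subseteq U$ of $G$ is precompact.

Otherwise $N\cap P_k$ is not precompact. So for some $j$ the group $K=N\cap P_j$ is precompact and $A=N\cap P_{j+1}$ is not. The subgroup $C$ of Proposition \ref{layer} contains $N_0$. Hence $\Gamma C$ is dense and $\Gamma C/C$ is virtually polycyclic. That proposition gives a strictly coarser Hausdorff group topology in which $V\supseteq UA$ is a neighbourhood, a contradiction.

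For (a) take $N=G$. For (b) take $N=\{\nu=0\}$, where $\nu$ is a continuous invariant pseudonorm with $\{\nu<1\}\subseteq U$.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{CorA}]
Item (a) is immediate. The groups in (b) are countable and nilpotent-by-polycyclic; for linear groups this follows from the Lie--Kolchin--Mal'cev theorem \cite[\S15.1]{Rob}. The points of a countable balanced group are separated by countably many continuous invariant pseudonorms. So such a group is metrizable if it is minimal, and Theorem \ref{A} applies.
\end{proof}

Theorem \ref{A} also makes the Abelian structure theory available for connected groups.

\begin{corollary}
Let $G$ be a connected minimal group satisfying the hypotheses of Theorem \ref{A}. Then $G$ is Abelian. If, moreover, $G$ is sequentially complete and its weight is not Ulam-measurable, then $G$ is compact.
\end{corollary}

\begin{proof}
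The completion of $G$ is compact, connected and virtually solvable, hence Abelian. The second assertion is now the theorem of Dikranjan and Tkachenko \cite[Theorem 3.2]{DT}, which states exactly this for Abelian groups.
\end{proof}

\section{A locally compact group whose minimality is undecidable}\label{S5}

Let $V$ be the $\F_2$-vector space of countably infinite dimension, and let $\mathcal B$ be the set of all bilinear forms $V\times V\to\F_2$. Put $K=\F_2^{\mathcal B}$, with the compact product topology, and let $V$ be discrete. Define
\[
H=V\times K,\qquad(v,k)(v',k')=\big(v+v',\ k+k'+(b(v,v'))_{b\in\mathcal B}\big).
\]
This is a topological group of exponent $4$ and class $2$, in which
\begin{equation}\label{comm}
[(v,k),(v',k')]=\big(0,\ (b(v,v')-b(v',v))_{b\in\mathcal B}\big).
\end{equation}
Its centre is the compact open subgroup $K$. So $H$ is locally compact and balanced, but not compact.

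Say that $b$ is \emph{symmetric on} a set $L\subseteq V$ if $b(v,v')=b(v',v)$ for all $v,v'\in L$. The next lemma shows that (ME) rules out the simultaneous choices made in \S\ref{S4}. It is in the spirit of Kunen's theorem \cite{Kun} that there are no selective ultrafilters in the random real model.

\begin{lemma}\label{four}
Assume {\rm(ME)}. For each $b\in\mathcal B$, let $L_b\subseteq V$ be a set on which $b$ is symmetric. Then $L_{b_1}\cap L_{b_2}\cap L_{b_3}\cap L_{b_4}$ is finite for some $b_1,\dots,b_4\in\mathcal B$.
\end{lemma}

\begin{proof}
A basis of $V$ identifies $\mathcal B$ with the compact group $\F_2^{\N\times\N}$. With its Haar measure $\mu_0$, it is Borel isomorphic to $[0,1]$ with Lebesgue measure \cite[Theorem 17.41]{Kec}. By (ME), $\mu_0$ extends to a probability measure $\mu$ for which all the sets $E_v=\{b:v\in L_b\}$, $v\in V$, are measurable.

Let $X\subseteq V$ have $n\ge1$ elements, and choose an integer $d\ge1$ with $n^{2/3}\le2^{d-1}<2n^{2/3}$. Let $Y(b)$ be the number of linearly independent ordered $d$-tuples in $X$ on which $b$ is symmetric. For a fixed independent tuple, the values $b(v_i,v_j)$ are independent and uniformly distributed. So $Y$ is a Borel function with
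\[
\int Y\,d\mu=\int Y\,d\mu_0\le n^d\,2^{-d(d-1)/2}.
\]
Fewer than $d$ vectors span at most $2^{d-1}$ vectors. Hence $Y(b)\ge(|L_b\cap X|-2^{d-1})^d$ whenever $|L_b\cap X|\ge2^{d-1}$. In all cases $|L_b\cap X|\le2^{d-1}+Y(b)^{1/d}$. By Jensen's inequality,
\[
\sum_{v\in X}\mu(E_v)=\int|L_b\cap X|\,d\mu(b)\le2^{d-1}+n2^{-(d-1)/2}\le3n^{2/3}.
\]
Consequently, in any finite family of the numbers $\mu(E_v)$, the $j$-th largest is at most $3j^{-1/3}$. By Tonelli's theorem,
\[
\int|L_{b_1}\cap\dots\cap L_{b_4}|\,d\mu^4=\sum_{v\in V}\mu(E_v)^4\le81\sum_{j\ge1}j^{-4/3}<\infty .
\]
So the integrand is finite almost everywhere.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{B}]
Assume (ME), and let $\sigma$ be a Hausdorff group topology on a power $H^\kappa$, coarser than the product topology. The two topologies agree on the compact subgroup $K^\kappa$, which contains all commutators.

Fix $i<\kappa$, and let $q_i\colon H^\kappa\to V$ be the $i$-th projection followed by $H\to V$. For each $b\in\mathcal B$ there is a $\sigma$-neighbourhood $O_b$ such that the $(i,b)$-coordinate of $[x,y]$ vanishes for all $x,y\in O_b$. By \eqref{comm}, $b$ is symmetric on $q_i(O_b)$. Lemma \ref{four} gives a $\sigma$-neighbourhood $O=O_{b_1}\cap\dots\cap O_{b_4}$ that meets only finitely many cosets of $\ker q_i$. Now $\ker q_i$ is the centralizer of the $i$-th factor, so it is $\sigma$-closed. Removing the non-trivial cosets from $O$, we see that $\ker q_i$ is $\sigma$-open.

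Thus an ultrafilter that $\sigma$-converges to $e$ contains every $\ker q_i$, so each of its projections contains the compact set $K$. It therefore converges in the product topology, and its limit is $e$ because $\sigma$ is Hausdorff. This proves that $H^\kappa$ is minimal.

So (ME) refutes (a) and (c). It also refutes (b), since $H^{\omega_1}$ is complete and each of its $G_\delta$-subgroups contains a closed copy of $H$. On the other hand, all three statements follow from $\pp=\cont$, by Theorem \ref{A}. Both (ME) and $\pp=\cont$ are consistent relative to ZFC.
\end{proof}

\section{Solvable varieties}\label{S6}

\subsection{Groups of measurable maps}\hfill

Let $\lambda$ be Lebesgue measure on $[0,1]$. For a compact metrizable group $P$, let $L_0(P)$ be the group of measurable maps $[0,1]\to P$ modulo null sets, with the topology of convergence in measure. It is Polish and balanced, and it satisfies the laws of $P$. For $c\in P$ and a measurable set $E$, let $c_E$ be the map equal to $c$ on $E$ and to $e$ elsewhere. If $c\ne e$ and the sets $E_n$ are independent of measure $1/2$, the sequence $(c_{E_n})$ is uniformly discrete. So $L_0(P)$ is not precompact unless $P$ is trivial.

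\begin{lemma}\label{steer}
Let $B$ be a metrizable profinite Abelian group, and let $\sigma$ be a Hausdorff group topology on $L_0(B)$ coarser than that of convergence in measure. If a net $(h_i)$ satisfies $1_Eh_i\to0$ in $\sigma$ for every measurable set $E$, then $h_i\to0$ in measure.
\end{lemma}

\begin{proof}
Call a net \emph{negligible} if it satisfies this hypothesis. These are the null nets of a group topology on $L_0(B)$. The dual group $\widehat B$ is countable. Let $\Omega$ be the product, over $\psi\in\widehat B$, of copies of the weak$^*$ compact unit ball of $L^\infty[0,1]$. For $h\in L_0(B)$ put $\hat h=(\psi\circ h)_\psi\in\Omega$.

Let $\Sigma\subseteq\Omega$ be the set of limits of the nets $(\hat h_i)$ with $(h_i)$ negligible. It is closed and stable under complex conjugation. It is also stable under multiplication, which is separately continuous. We show that $\Sigma=\{1\}$. This suffices: by compactness, every negligible net then satisfies $\psi\circ h_i\to1$ weak$^*$, and hence in $L^2$, for every $\psi$.

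Let $\theta\in\Sigma$. Then $\eta=\lim_n|\theta|^{2n}$ belongs to $\Sigma$, and $\eta_\psi$ is the indicator function of $\{|\theta_\psi|=1\}$. Fix Borel representatives. Positive definiteness is expressed by countably many inequalities that survive weak$^*$ limits. So for almost every $x$ the function $\psi\mapsto\eta_\psi(x)$ is positive definite, $\{0,1\}$-valued, and equal to $1$ at the trivial character. It is therefore the indicator function of a subgroup of $\widehat B$. In other words, it is the Fourier transform of the Haar measure of a closed subgroup $B_x$ of $B$.

\smallskip
\noindent\textsl{Claim.} If $t\in L_0(B)$ and $t(x)\in B_x$ almost everywhere, then $t=0$.

\smallskip
Let $O$ be a $\sigma$-neighbourhood. It contains the set $\{s:\lambda\{\rho s\ne0\}<\eps\}$ for some $\eps>0$ and some continuous homomorphism $\rho$ of $B$ onto a finite group, of order $N$ say. Choose $n\ge1$ with $(1-\frac1{2N})^n<\eps/2$, and a $\sigma$-neighbourhood $O'$ whose $n$-fold sum lies in $O$.

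Take a negligible net with $\hat h_i\to\eta$. By Fourier inversion on $\rho(B)$, for $y\in\rho(B)$ the indicator functions of the sets $\{\rho h_i=y\}$ converge weak$^*$. The limit equals $1/|\rho(B_x)|\ge1/N$ at the points $x$ with $y\in\rho(B_x)$, and it vanishes elsewhere.

We define $s_0=t,s_1,\dots,s_n$ recursively. Given $s_j$, put
\[
E_j=\{x:0\ne\rho s_j(x)\in\rho(B_x)\},\qquad Z_j=\{x:\rho s_j(x)\notin\rho(B_x)\}.
\]
By the preceding paragraph, some term $h$ of the net satisfies
\[
1_{E_j}h\in O',\qquad\lambda\{x\in E_j:\rho h(x)=\rho s_j(x)\}\ge\frac{\lambda(E_j)}{2N},\qquad\lambda\{x:\rho h(x)\notin\rho(B_x)\}\le\frac\eps{2n}.
\]
Put $s_{j+1}=s_j-1_{E_j}h$. Then $E_{j+1}\subseteq E_j$, and
\[
\lambda(E_{j+1})\le\Big(1-\frac1{2N}\Big)\lambda(E_j),\qquad\lambda(Z_{j+1})\le\lambda(Z_j)+\frac\eps{2n}.
\]
As $Z_0$ is null, $\lambda\{\rho s_n\ne0\}<\eps$, so $s_n\in O$. Also $t-s_n\in O$. Thus $t\in O+O$ for every $O$, and the claim follows since $\sigma$ is Hausdorff.

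\smallskip
Apply the Jankov--von Neumann selection theorem \cite[Theorem 18.1]{Kec} to the Borel set $\{(x,y):0\ne y\in B_x\}$. By the claim, $B_x=\{0\}$ almost everywhere. This means that $|\theta_\psi|=1$ almost everywhere, for all $\psi$. Now take a negligible net with $\hat h_i\to\theta$. Weak convergence together with equality of the norms gives $\psi\circ h_i\to\theta_\psi$ in $L^2$. So $(h_i)$ is Cauchy in measure, and hence converges in measure. Its limit is also its $\sigma$-limit, namely $0$. Therefore $\theta=1$.
\end{proof}

\begin{proposition}\label{L0}
If $P$ is a metrizable profinite metabelian group with trivial centre, then $L_0(P)$ is minimal.
\end{proposition}

\begin{proof}
Let $f_i\to e$ in a coarser Hausdorff group topology $\sigma$, and let $B=\overline{[P,P]}$. For $c\in P$, regarded as a constant map, the elements $h_i=[f_i,c]$ lie in $L_0(B)$. In the additive notation of that group, $1_Eh_i=[f_i,c_E]\to0$ in $\sigma$ for every $E$. By Lemma \ref{steer}, $[f_i,c]\to e$ in measure.

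Since $P$ is compact with trivial centre, every neighbourhood in $P$ contains a set $\{x:[x,c_1],\dots,[x,c_k]\in U\}$, where $c_1,\dots,c_k\in P$ and $U$ is a neighbourhood. Hence $f_i\to e$ in measure.
\end{proof}

\begin{example}\label{Boolean}
Let $R$ be the countable Boolean ring of indicator functions of finite unions of dyadic intervals, modulo null sets. Then $L_0(\Z(2))$ is a minimal $R$-module which is not precompact. Indeed, let $h_i\to0$ in a coarser Hausdorff module topology. For a measurable set $E$ write $1_Eh_i=1_{E'}h_i+1_{E\triangle E'}h_i$, with $1_{E'}\in R$ and $\lambda(E\triangle E')$ small. The first summand tends to $0$, and the second is small in measure uniformly in $i$. So Lemma \ref{steer} applies.
\end{example}

\subsection{Proof of Theorem \ref{C}}\hfill

The following algebraic fact belongs to the circle of results of Kov\'acs and Newman \cite{KN} and Groves \cite{Gro} on solvable varieties. We do not claim it as new, but give a direct proof.

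\begin{lemma}\label{variety}
Every variety $\VV$ of solvable groups containing a non-nilpotent group contains a non-trivial metrizable profinite metabelian group with trivial centre.
\end{lemma}

\begin{proof}
By Hall's criterion \cite[5.2.10]{Rob}, a group $G$ is nilpotent if $G'$ and $G/G''$ are. Induction on the derived length shows that $\VV$ contains a non-nilpotent metabelian group. So we may assume that $\VV$ is metabelian. If $\VV$ contains a finite non-nilpotent group, take the quotient of that group by its hypercentre. Otherwise all finitely generated groups in $\VV$ are nilpotent, since a finitely generated non-nilpotent solvable group has a finite non-nilpotent quotient \cite[15.5.3]{Rob}. We treat this remaining case.

Let $\Phi$ be the free group of $\VV$ on $y,y',x_1,x_2,\dots$. Its commutator subgroup is a module over $\Lambda=\Z[x_1^{\pm1},x_2^{\pm1},\dots]$. Let $J_0$ be the annihilator of $c=[y,y']$. Call an ideal of $\Lambda$ \emph{admissible} if it is stable under all substitutions of Laurent monomials for the variables and contains no product $(x_1-1)\cdots(x_n-1)$. As $\VV$ is not nilpotent, $J_0$ is admissible. By Zorn's lemma there is a maximal admissible ideal $J\supseteq J_0$. It has the following property.
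\begin{itemize}
\item[$(*)$] If $f,g\in\Lambda\setminus J$ have no variable in common, then $fg\notin J$.
\end{itemize}
Indeed, let $J_f$ and $J_g$ be the substitution-stable ideals generated by $J\cup\{f\}$ and $J\cup\{g\}$. By maximality each contains a forbidden product. After renaming variables, so does $J_fJ_g$. But $fg\in J$ would give $J_fJ_g\subseteq J$.

Put $u=x_1-1$ and $v=x_2-1$. As $\langle y,y',x_1\rangle$ is nilpotent, there is a least $m$ with $u^m\in J$, and $m\ge2$. Modulo $(u^m,v^m)\subseteq J$ we have
\[
v^{m-2}(x_1x_2-1)^m=v^{m-2}\big(u+v(1+u)\big)^m\equiv m\,u^{m-1}v^{m-1}.
\]
The left side lies in $J$. By $(*)$ it follows that $m\in J$, and then that $J\cap\Z=p\Z$ for a prime $p$ dividing $m$. Hence there is a least $k\ge1$ with $x_1^{p^k}-1\in J$.

By $(*)$, the preimage of $J$ under the substitution $x_i\mapsto x_i^{p^{k-1}}$ (for all $i$) is admissible. It contains $J$, so it equals $J$. Thus $x_1^p-1\in J$, whence $u^p\in J$ and $m=p$. By $(*)$ again, $\prod_{i\le n}(x_i-1)^{p-1}\notin J$. This element lies in every non-zero ideal of the group algebra $\F_p[Q_n]$, where $Q_n=\Z(p)^n$. It follows that $J$ is generated by $p$ and the elements $x_i^p-1$.

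Let $X=\langle x_1,x_2,\dots\rangle\le\Phi$. The group $\Lambda c\rtimes X$ embeds in $\Phi\times\Phi$ by $(a,x)\mapsto(ax,x)$, so it belongs to $\VV$. Since $\Lambda c\cong\Lambda/J_0$ and $J_0\subseteq J$, it maps onto $W_n=\F_p[Q_n]\rtimes Q_n$ for every $n$. Hence $P=\varprojlim W_n$, formed with the coordinate projections $Q_{n+1}\to Q_n$, belongs to $\VV$. The centre of $W_{n+1}$ is spanned by the sum of all elements of $Q_{n+1}$, and this sum maps to $0$ in $\F_p[Q_n]$. So $P$ has trivial centre.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{C}]
The implication (a) $\Rightarrow$ (b) is contained in Theorem \ref{A}. The implication (b) $\Rightarrow$ (c) holds because precompact Polish groups are compact. If (a) fails, take $P\in\VV$ as in Lemma \ref{variety}. Then $L_0(P)\in\VV$ is Polish, balanced and non-compact, and it is minimal by Proposition \ref{L0}.
\end{proof}

\section{Final comments and open questions}\label{S7}

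Countability of the ring enters the proof of Theorem \ref{D} through the choice of the sequence $(y_n)$. We do not know whether it is necessary.

\begin{question}
Is every minimal module over an arbitrary right Noetherian ring precompact? Is this true for the discrete field $\R$?
\end{question}

By Theorem \ref{A}, a minimal balanced nilpotent group which is not precompact has character greater than $\pp$, and it can exist only if $\pp<\cont$. For a prime $p$, let $H_p$ be the group defined like $H$, with $\F_p$ in place of $\F_2$.

\begin{question}
If none of the groups $H_p$ is minimal, is every minimal balanced nilpotent group precompact?
\end{question}

Dikranjan, He and Peng ask whether complete locally minimal Abelian groups are feathered \cite[Question 6.1]{DHP}. A feathered group has a compact $G_\delta$-subgroup. So, by Theorem \ref{B}, the corresponding assertion for balanced groups of class $2$ is not provable in ZFC.

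\begin{question}
Does $\pp=\cont$ imply that every complete, locally minimal, balanced nilpotent group is feathered?
\end{question}

Solvability is used in Theorem \ref{C} only through Lemma \ref{variety}.

\begin{question}
Does Theorem \ref{C} hold for all varieties of groups?
\end{question}

\begin{thebibliography}{99}

\bibitem{Ban1} T. Banakh, \emph{A quantitative generalization of Prodanov--Stoyanov Theorem on minimal Abelian topological groups}, arXiv:1706.05411.

\bibitem{Ban2} T. Banakh, \emph{Categorically closed topological groups}, arXiv:1705.10127.

\bibitem{BH} A. Blass, N. Hindman, \emph{On strongly summable ultrafilters and union ultrafilters}, Trans. Amer. Math. Soc. 304 (1987), 83--97.

\bibitem{Car} T. J. Carlson, \emph{Extending Lebesgue measure by infinitely many sets}, Pacific J. Math. 115 (1984), 33--45.

\bibitem{DHP} D. Dikranjan, W. He, D. Peng, \emph{The structure of sequentially complete locally minimal groups}, arXiv:2510.17186.

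\bibitem{DM} D. Dikranjan, M. Megrelishvili, \emph{Minimality conditions in topological groups}, in: Recent Progress in General Topology III, Atlantis Press, 2014, 229--327.

\bibitem{DPS} D. Dikranjan, I. Prodanov, L. Stoyanov, \emph{Topological Groups: Characters, Dualities and Minimal Group Topologies}, Marcel Dekker, New York, 1989.

\bibitem{DT} D. Dikranjan, M. Tkachenko, \emph{Sequentially complete groups: dimension and minimality}, J. Pure Appl. Algebra 157 (2001), 215--239.

\bibitem{DU} D. Dikranjan, V. Uspenskij, \emph{Categorically compact topological groups}, J. Pure Appl. Algebra 126 (1998), 149--168.

\bibitem{Fol} E. F\o lner, \emph{Generalization of a theorem of Bogoliouboff to topological abelian groups}, Math. Scand. 2 (1954), 5--18.

\bibitem{Gro} J. R. J. Groves, \emph{Varieties of soluble groups and a dichotomy of P. Hall}, Bull. Austral. Math. Soc. 5 (1971), 391--410.

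\bibitem{Hall} P. Hall, \emph{Finiteness conditions for soluble groups}, Proc. London Math. Soc. (3) 4 (1954), 419--436.

\bibitem{HS} N. Hindman, D. Strauss, \emph{Algebra in the Stone--\v Cech Compactification}, 2nd ed., de Gruyter, Berlin, 2012.

\bibitem{Kec} A. S. Kechris, \emph{Classical Descriptive Set Theory}, Springer, New York, 1995.

\bibitem{KN} L. G. Kov\'acs, M. F. Newman, \emph{On non-Cross varieties of groups}, J. Austral. Math. Soc. 12 (1971), 129--144.

\bibitem{Kun} K. Kunen, \emph{Some points in $\beta N$}, Math. Proc. Cambridge Philos. Soc. 80 (1976), 385--398.

\bibitem{Meg} M. Megrelishvili, \emph{Group representations and construction of minimal topological groups}, Topology Appl. 62 (1995), 1--19.

\bibitem{Ols} A. Yu. Ol'shanskii, \emph{A remark on a countable non-topologized group}, Vestnik Moskov. Univ. Ser. I Mat. Mekh. (1980), no. 3, 103.

\bibitem{PS} I. Prodanov, L. Stoyanov, \emph{Every minimal Abelian group is precompact}, C. R. Acad. Bulgare Sci. 37 (1984), 23--26.

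\bibitem{Rob} D. J. S. Robinson, \emph{A Course in the Theory of Groups}, 2nd ed., Springer, New York, 1996.

\bibitem{ZP} E. G. Zelenyuk, I. V. Protasov, \emph{Topologies on abelian groups}, Math. USSR-Izv. 37 (1991), 445--460.

\end{thebibliography}

\end{document}
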